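\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[textwidth=16cm,hmarginratio=1:1]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\Kt}{\mathcal K_t}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\bB}{\mathbf B}
\newcommand{\bL}{\mathbf L}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
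\newcommand{\bg}{\mathbf g}
\newcommand{\bD}{\boldsymbol\Delta}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fW}{\mathfrak W}
\newcommand{\rW}{\overrightarrow{\mathfrak W}}
\newcommand{\rs}{\overrightarrow{\mathbf s}_t}
\newcommand{\sv}{\mathsf v}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\LR}{\Lambda_{\mathrm R}}
\DeclareMathOperator{\hd}{hd}

\begin{document}

\title[Categorification of braid varieties via leading monomials]
{Monoidal Categorification of Braid Varieties via Leading Monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\beta$ be a positive braid word of type $ADE$. Bi proved that the
level-$\geq1$ part of the Hernandez--Leclerc category attached to $\beta$ is a
based monoidal categorification of the quantum cluster algebra of the braid
variety $X(\beta)$. We give a short proof of this theorem. We identify the
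Grothendieck ring of the category with the ring of unipotent invariants of an
open Bott--Samelson cell. The cluster variables of the right inductive weave
become explicit polynomials, whose leading exponents are the Lusztig
parameters of the corresponding modules. A sign property of the exchange
matrix then extracts the theorem, in one step, from the known categorification
of double Bott--Samelson cells.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a simply connected simple complex group $G$ of type $ADE$, with Dynkin
vertex set $I$ and Cartan matrix $(c_{ij})$. A positive braid word
$\beta=(i_1,\ldots,i_r)$ determines the braid variety $X(\beta)$. Its points
are chains of flags with consecutive relative positions
$s_{i_1},\ldots,s_{i_r}$ and with both ends fixed. The ring $\CC[X(\beta)]$ is
a cluster algebra \cite{CGGLSS,GLSB}, and in \cite{CGGLSS} each Demazure weave
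for $\beta$ provides one of its seeds.

Hernandez and Leclerc \cite{HL10} proposed to study cluster algebras through
categories of modules over quantum affine algebras, in which cluster monomials
should be classes of real simple objects. Kashiwara, Kim, Oh and Park
\cite{KKOP3} attached such a category $\sC_\DD(\beta)$ to every positive braid
word. They showed that it categorifies the cluster algebra of a double
Bott--Samelson cell \cite{SW}. Qin \cite{Qin24a,Qin24b} obtained a
categorification independently, and described the common triangular basis of
this algebra. These cells are the braid varieties $X(\bD\beta)$, where $\bD$
is a reduced word for the longest element $w_0$. For them, Huh, Jung, Kim and
Park \cite{HJKP} matched the affine cuspidal modules with the standard
coordinates.

Bi constructed cluster-variable modules for arbitrary $\beta$ in
\cite{Bi-towards}, and proved the full categorification theorem in
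\cite[Theorem~8.15]{Bi}. His proof computes Lusztig parameters by following
them through a sequence of mutations of double inductive weaves. It then
tracks the seeds and their parameters through braid moves. Finally it removes
letters one at a time, using Qin's freezing theorem and an $R$-matrix argument
at each step.

In this paper we prove the same theorem without these three computations. We
rely on the results for $\sC_\DD(\beta)$ just mentioned, with the underlying
PBW theory, and on the weave calculus of \cite{CGGLSS}. All of these are also
inputs to Bi's proof, and we state them where they are needed. No result of
\cite{Bi} or \cite{Bi-towards} is used.

\subsection{Main results}

Throughout, the quantum affine algebra is untwisted of type $ADE$, and $\DD$
is the complete duality datum of a $Q$-datum. Let $C_1,\ldots,C_r$ be the
affine cuspidal modules of $\beta$, and put
\[
 \sD_\DD(\beta):=\sC_\DD(\beta)\cap\sC_\DD[1,\infty).
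\]

\subsubsection{The monoidal seed}

The trivalent vertices of the right inductive weave $\rW(\beta)$ form a subset
$V_\beta=V_{\beta,\ex}\sqcup V_{\beta,\fr}$ of $[1,r]$. Let $\bB_\beta$ be the
exchange matrix of this weave. For vertices $u<v$, let $d_{u,v}\geq0$ be the
weight of the Lusztig cycle of $u$ on the north-west edge of $v$. Following
\cite{Bi}, define recursively
\begin{equation}\label{eq:Bv}
 \eta_v:=E_v+\sum_{u<v}d_{u,v}\eta_u\in\NN^r,
 \qquad
 B_v:=\hd\Bigl(C_v\otimes\bigotimes_{u<v}B_u^{\otimes d_{u,v}}\Bigr).
\end{equation}
Here $E_v$ is a unit vector, and the factors are written in decreasing order.
Let $L^\beta$ be the skew-symmetric $r\times r$ matrix with entries
\[
 L^\beta_{kl}=(s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k},\
               s_{i_1}\cdots s_{i_{l-1}}\alpha_{i_l})\qquad(k<l),
\]
and set $\Lambda_\beta:=(\eta_u^{\mathsf T}L^\beta\eta_v)_{u,v\in V_\beta}$.

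\begin{theorem}[Theorem~\ref{thm:seed}]\label{thm:intro-seed}
The pair $(\{B_v\}_{v\in V_\beta},\bB_\beta)$ is a completely
$\Lambda$-admissible monoidal seed in $\sD_\DD(\beta)$. Its commutation matrix
is $\Lambda_\beta$, which is compatible with $\bB_\beta$.
\end{theorem}

We write $\rs(\beta)$ for the quantum seed given by
$(\Lambda_\beta,\bB_\beta)$.

\subsubsection{Monoidal categorification and quantization}

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro-main}
Let $\beta$ be any positive braid word. The frozen modules $B_f$ strongly
commute with all simple objects of $\sD_\DD(\beta)$. After their classes are
inverted, $[B_v]_t\mapsto X_v$ defines an isomorphism
\[
 \Kt(\sD_\DD(\beta))_\loc\xrightarrow{\ \sim\ }
 \cA_t(\rs(\beta))=\cU_t(\rs(\beta)).
\]
It carries the normalized localized simple classes onto the common triangular
basis. Each quantum cluster monomial with nonnegative frozen exponents is the
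$(q,t)$-character of a real simple object of $\sD_\DD(\beta)$.
\end{theorem}

These are Theorems~1.1 and~1.2 of \cite{Bi}. The bosonic realization and the
specialization to $\CC[X(\beta)]$ follow at once (Corollary~\ref{cor:final}).
We do not treat the further results of \cite{Bi} on grid minors and
$T$-systems.

The proof rests on two observations. First, regard $z_k=[C_k]$ as the
coordinates on the open Bott--Samelson cell of $\beta$. The Grothendieck ring
of $\sD_\DD(\beta)$ then consists of the polynomials invariant under a maximal
unipotent subgroup. The weave variables extend to invariant functions of the
form
\[
 \widetilde A_v=\bigl(z_v+\text{a function of }z_1,\ldots,z_{v-1}\bigr)
 \prod_{u<v}\widetilde A_u^{\,d_{u,v}} .
\]
So the leading exponent of $\widetilde A_v$ is $\eta_v$. Since a simple module
is determined by the leading exponent of its class, this identifies the
cluster-variable modules with the $B_v$.

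Second, $\sD_\DD(\beta)$ lies in $\sD_\DD(\beta\bD)$, a shifted copy of
$\sC_\DD(\beta)$ for which the theorem is known. In each column of
$\bB_{\beta\bD}$, the last nonzero entry is positive. This forces the cluster
expansion of a simple object of $\sD_\DD(\beta)$ to be pointed for the smaller
seed. The Laurent property, the commutation with frozen modules and the
triangularity all follow from this fact.

Several ingredients have precedents. Lengthening the word and then freezing
and deleting vertices is the method of \cite{CGGLSS}, also used in
\cite{Qin24a,Bi}. The formula for $\widetilde A_v$ is a form of
\cite[equation~(25)]{CGGLSS}, and is close to the chamber minors of
\cite{GLSB}. The description by invariants is analogous to Leclerc's for
Richardson varieties \cite{Lec}. The link between commutation and cluster
expansions comes from \cite{KK} and \cite[Section~5]{Qin24a}. Expansions in an
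ambient category are also used for Richardson varieties in \cite{Bi-Rich}.

Sections~\ref{sec:cluster}--\ref{sec:braid} fix notation and state the known
results. Section~\ref{sec:vectors} contains the two facts about weaves,
Section~\ref{sec:rings} describes the Grothendieck rings, and
Section~\ref{sec:cat} proves the theorems.

\section{Cluster algebras}\label{sec:cluster}

Put $\NN=\ZZ_{\geq0}$, $R=\ZZ[t^{\pm1/2}]$ and $\fm=t^{1/2}\ZZ[t^{1/2}]$.

\subsection{Quantum cluster algebras}

A quantum seed \cite{BZ} has a vertex set $K=K_\ex\sqcup K_\fr$, a
$K\times K_\ex$ exchange matrix $\bB=(b_{jk})$, and a skew-symmetric matrix
$\Lambda=(\lambda_{ij})$ with $\sum_jb_{jk}\lambda_{ji}=2\delta_{ik}$. Its
quantum torus has an $R$-basis $(X^m)_{m\in\ZZ^K}$ with
$X^mX^{m'}=t^{\Lambda(m,m')/2}X^{m+m'}$. The bar anti-involution inverts
$t^{1/2}$ and fixes every $X^m$. Mutation at $k\in K_\ex$ replaces
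$X_k=X^{e_k}$ by
\[
 X^{-e_k+[\bB e_k]_+}+X^{-e_k+[-\bB e_k]_+}.
\]
It negates row and column $k$ of $\bB$, and adds
$[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+$ to every other entry $b_{ij}$.

The cluster variables of all seeds generate $\overline\cA_t$. Inverting the
frozen variables gives $\cA_t$. The intersection of the quantum tori of all
seeds is $\cU_t\supseteq\cA_t$.

\subsection{Common triangular bases}

An element of the quantum torus is \emph{pointed of degree $\bg\in\ZZ^K$} if
it has the form
\[
 Z=\sum_{n\in\NN^{K_\ex}}c_nX^{\bg-\bB n},\qquad c_n\in R,\quad c_0=1 .
\]
For such $Z$ and $m\in\ZZ^K$, the compatibility of $\bB$ and $\Lambda$ gives
\begin{equation}\label{eq:odot}
 X^m\odot Z:=t^{-\Lambda(m,\bg)/2}X^mZ
 =\sum_n c_n\,t^{\sum_km_kn_k}\,X^{m+\bg-\bB n}.
\end{equation}

Assume that the seed is injective-reachable, that is, that its mutable quiver
has a reddening sequence. Then, in every seed, each $\bg\in\ZZ^K$ is the
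degree of a pointed element of $\cA_t$ \cite{Qin17}.

\begin{definition}[{\cite{Qin17}, \cite[Definitions~5.1 and~5.5]{Qin21}}]
\label{def:triangular}
A bar-invariant $R$-basis $\bL$ of $\cU_t$ containing the cluster monomials is
the \emph{common triangular basis} if the following hold in every seed.
\begin{enumerate}
\item[(T1)] One has $\bL=\{L_\bg\}_{\bg\in\ZZ^K}$, with $L_\bg$ pointed of
degree $\bg$.
\item[(T2)] For all $j\in K$ and $\bg\in\ZZ^K$,
\[
 X_j\odot L_\bg\in L_{\bg+e_j}
 +\sum_{0\neq n\in\NN^{K_\ex}}\fm\,L_{\bg+e_j-\bB n}.
\]
\end{enumerate}
\end{definition}

Such a basis is unique, and it is automatically parametrized by tropical
points \cite[Section~5]{Qin21}. The data $q,B,\Lambda$ in Qin's papers are our
$t^{-1},-\bB,-\Lambda$.

\section{Hernandez--Leclerc categories}\label{sec:HL}

Let $\sC^\ZZ$ be the Hernandez--Leclerc category, $\mathcal D$ its right dual
functor, and $\LR$, $\mathfrak d$ the $R$-matrix invariants. Two simple modules
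\emph{strongly commute} if their tensor product is simple. A simple module is
\emph{real} if it strongly commutes with itself.

A subcategory \emph{generated} by some modules is understood to be full, to
contain $\mathbf 1$, and to be closed under tensor products, subquotients and
extensions. Its quantum Grothendieck ring $\Kt$ has the bar-invariant
$(q,t)$-characters $[S]_t$ of its simple objects as an $R$-basis. At
$t^{1/2}=1$, the element $[S]_t$ becomes the class $[S]$ in the Grothendieck
ring $K$ \cite{Nak}.

\subsection{The categories attached to a word}

Write $\DD=(L_i)_{i\in I}$. The modules $\mathcal D^mL_i$ with $m\geq1$
generate $\sC_\DD[1,\infty)$. The reflected datum $\mathscr S_i\DD$ is obtained
by replacing $L_i$ with $\mathcal DL_i$, and $L_j$ with $\hd(L_i\otimes L_j)$
whenever $c_{ij}=-1$. The \emph{affine cuspidal module} $C_k$ of $\beta$ is the
member of $\mathscr S_{i_{k-1}}\cdots\mathscr S_{i_1}\DD$ indexed by $i_k$. The
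modules $C_1,\ldots,C_r$ generate $\sC_\DD(\beta)$. We usually drop the
subscript $\DD$.

For $1\leq a\leq b+1\leq r+1$, let $M_i[a,b]$ be the head of the tensor
product, in decreasing order, of the $C_k$ with $a\leq k\leq b$ and $i_k=i$.
Let $m_i^{a,b}$ be its class.

\subsection{Monoidal seeds}

A \emph{monoidal seed} is an exchange matrix $\bB$ together with a family
$\{M_j\}_{j\in K}$ of pairwise strongly commuting real simple modules. It is
\emph{$\Lambda$-admissible} if, for every $k\in K_\ex$, there is a simple
module $M_k'$ in the category with the following properties. It strongly
commutes with $M_j$ for $j\neq k$, it satisfies $\mathfrak d(M_k,M_k')=1$, and
there is an exact sequence
\begin{equation}\label{eq:exchange}
 0\to\bigotimes_jM_j^{\otimes[b_{jk}]_+}\to M_k\otimes M_k'\to
 \bigotimes_jM_j^{\otimes[-b_{jk}]_+}\to0 .
\end{equation}
The seed is \emph{completely} $\Lambda$-admissible if this persists under all
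sequences of mutations.

The \emph{word seed} of $\beta$ consists of the modules $M_{i_k}[1,k]$, for
$k\in[1,r]$, and the following matrix. Let $k^+$ be the next position of color
$i_k$; if there is none, then $k^+=\infty$ and $k$ is frozen. Put $b_{jk}=1$ if
$j=k^+$, or if $j<k<j^+<k^+$ and $c_{i_ji_k}=-1$. Put $b_{jk}=-1$ if the same
condition holds with $j$ and $k$ interchanged, and $b_{jk}=0$ otherwise.

\begin{theorem}[{\cite[Section~5, Theorems~9.4 and~9.12]{KKOP3}}]
\label{thm:word}\leavevmode
\begin{enumerate}
\item The category $\sC(\beta)$ depends only on the braid represented by
$\beta$. For $\ba\in\NN^r$, the \emph{standard module}
$C_r^{\otimes a_r}\otimes\cdots\otimes C_1^{\otimes a_1}$ has a simple head
$L(\ba)$. Every simple object of $\sC(\beta)$ is $L(\ba)$ for a unique $\ba$,
its \emph{Lusztig parameter}.
\item If $a<b$ and $i_a=i_b=i$, then
\begin{equation}\label{eq:T}
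 m_i^{a+1,b}\,m_i^{a,b-1}=m_i^{a,b}\,m_i^{a+1,b-1}
 +\prod_{j:\,c_{ij}=-1}m_j^{a+1,b-1}.
\end{equation}
\item The word seed is completely $\Lambda$-admissible, and
$\Kt(\sC(\beta))$ is its algebra $\overline\cA_t$. For each monoidal seed
$\{M_j\}$ in its mutation class, the corresponding quantum seed has
$X_j=[M_j]_t$ and $\lambda_{ij}=\LR(M_i,M_j)$. For $m\in\NN^K$, the monomial
$X^m$ is the class of the real simple module $\bigotimes_jM_j^{\otimes m_j}$.
\end{enumerate}
\end{theorem}

\section{Bosonic extension algebras}\label{sec:bosonic}

\subsection{Braid symmetries and PBW bases}

The bosonic extension $\hA$ has generators $f_{i,m}$, for $i\in I$ and
$m\in\ZZ$. They satisfy the quantum Serre relations for each fixed $m$, and
\[
 f_{i,m}f_{j,p}=q^{(-1)^{p-m+1}c_{ij}}f_{j,p}f_{i,m}
 +\delta_{(i,m+1),(j,p)}(1-q^2)\qquad(m<p).
\]
We put $q^{1/2}=t^{-1/2}$ and identify the integral form of $\hA$ with
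$\Kt(\sC^\ZZ)$, so that $f_{i,m}=[\mathcal D^mL_i]_t$. The normalized global
basis is then the basis of simple classes \cite{HL15,KKOP3}. The subalgebras
$\hA_{\geq m}$ and $\hA_{<m}$ are generated by the indicated levels, and
$\Kt(\sC[1,\infty))$ is the integral form of $\hA_{\geq1}$.

The braid group acts on $\hA$ by automorphisms $T_i$ \cite{KKOPbraid,OP}. One
has $T_if_{j,m}=f_{j,m+\delta_{ij}}$ if $c_{ij}\neq-1$. If $c_{ij}=-1$, then
\begin{equation}\label{eq:Ti}
 T_if_{j,m}=\frac{q^{1/2}f_{j,m}f_{i,m}-q^{-1/2}f_{i,m}f_{j,m}}{q-q^{-1}},
 \qquad T_iT_jf_{i,m}=f_{j,m}.
\end{equation}
Moreover $T_{\bD}f_{i,m}=f_{i^*,m+1}$, where $\alpha_{i^*}=-w_0\alpha_i$.

Order $\ZZ^r$ by declaring $\bb\prec\ba$ if $b_k<a_k$ at the last position $k$
where the two vectors differ.

\begin{theorem}[{\cite{KKOPbraid,OP,KKOP3}}]\label{thm:PBW}
Put $P_k:=[C_k]_t$ and $P^\ba:=P_r^{a_r}\cdots P_1^{a_1}$.
\begin{enumerate}
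\item One has $P_k=T_{i_1}\cdots T_{i_{k-1}}f_{i_k,0}$. The $P^\ba$ form an
$R$-basis of $\Kt(\sC(\beta))$, which is the integral form of
$\hA(\beta)=\hA_{\geq0}\cap T_\beta\hA_{<0}$.
\item There are elements $E(\ba)\in t^{\frac12\ZZ}P^\ba$ such that
\[
 [L(\ba)]_t\in E(\ba)+\sum_{\bb\prec\ba}t^{-1}\ZZ[t^{-1}]\,E(\bb).
\]
\item For $k<l$, the element $P_kP_l-t^{L^\beta_{kl}}P_lP_k$ is a combination
of monomials in $P_{k+1},\ldots,P_{l-1}$.
\end{enumerate}
\end{theorem}

For nonzero $x\in\Kt(\sC(\beta))$, let $\nu(x)$ be the largest $\ba$ such that
$P^\ba$ occurs in $x$. We use the same notation at $t=1$. By (2),
$\nu([L(\ba)]_t)=\nu([L(\ba)])=\ba$. By (3),
\begin{equation}\label{eq:nu}
 \nu(xy)=\nu(x)+\nu(y),\qquad
 xy=t^cyx\ \Longrightarrow\ c=\nu(x)^{\mathsf T}L^\beta\nu(y).
\end{equation}

\subsection{Words beginning with a half twist}

Let $\ell$ be the length of $\bD$. Put $\DD':=(\mathcal DL_{i^*})_{i\in I}$.
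This is again the datum of a $Q$-datum: the height function $\xi(i)$ is
replaced by $\xi(i^*)+h$, where $h$ is the Coxeter number. Passing from $\DD$
to $\DD'$ composes the identification of $\hA$ with $T_{\bD}$.

\begin{lemma}\label{lem:shift}
For every word $\kappa$, one has $\sD_\DD(\bD\kappa)=\sC_{\DD'}(\kappa)$. The
$k$-th cuspidal module of the right-hand side is the module $C_{\ell+k}$ of
$\bD\kappa$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:PBW}(1),
\[
 \hA(\bD\kappa)\cap\hA_{\geq1}
 =T_{\bD}\hA_{\geq0}\cap T_{\bD}T_\kappa\hA_{<0}=T_{\bD}\hA(\kappa).
\]
So the two categories have the same simple objects. The second assertion
follows from the formula for $P_k$.
\end{proof}

\subsection{The triangular basis of a word seed}

We need the following result of Qin
\cite[Section~8, Theorem~8.10]{Qin24a}. The word seed is injective-reachable
and has a common triangular basis $\bL$. It has distinguished cluster
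variables, the interval variables, which include the initial ones and satisfy
\eqref{eq:T} at $t=1$. Let $W_k$ be the one attached to $[k,k]$, and let
$M(\ba)\in t^{\frac12\ZZ}W_1^{a_1}\cdots W_r^{a_r}$ be pointed. Then, for each
$\ba\in\NN^r$, the basis $\bL$ contains an element of
$M(\ba)+\sum_{\bb\prec\ba}\fm M(\bb)$.

The next statement is therefore essentially Qin's; see also
\cite{Qin24b} and \cite[Lemma~8.12]{Bi}. We include the comparison of
conventions.

\begin{proposition}\label{prop:Qin}
The simple classes of $\sC(\beta)$ belong to the common triangular basis of
the word seed.
\end{proposition}

\begin{proof}
The system \eqref{eq:T} determines all $m_i^{a,b}$ from the $m_i^{1,b}$, by
induction on $b$ and then on $a$. Thus $W_k=[C_k]$ at $t=1$. Being a cluster
variable, $W_k$ is a simple class, so $W_k=P_k$.

Applying bar to Theorem~\ref{thm:PBW}(2) gives
$[L(\ba)]_t\in\overline{E(\ba)}+\sum_{\bb\prec\ba}\fm\,\overline{E(\bb)}$. The
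elements $\overline{E(\ba)}$ and $M(\ba)$ differ by a power of $t^{1/2}$. Each
is the leading term of a bar-invariant element, so they are equal. Finally,
$M(\ba)+\sum_{\bb\prec\ba}\fm M(\bb)$ contains at most one bar-invariant
element.
\end{proof}

\section{Braid varieties}\label{sec:braid}

Fix a pinning $\phi_i\colon\mathrm{SL}_2\to G$, with Borel subgroups $B^\pm$,
unipotent radicals $U=U^+$ and $U^-$, and torus $H$. Put
\[
 g_i(z):=\phi_i\begin{pmatrix}z&-1\\1&0\end{pmatrix},\qquad
 \dot s_i:=g_i(0),\qquad
 g_{\leq k}(z):=g_{i_1}(z_1)\cdots g_{i_k}(z_k).
\]
Let $\sv_i$ be a highest weight vector in the $i$-th fundamental
representation. The minor $\Delta_{x\varpi_i,y\varpi_i}(g)$ is the coefficient
of $\dot x\sv_i$ in $g\dot y\sv_i$. Note that
\begin{equation}\label{eq:sl2}
 g_i(z)\sv_i=z\sv_i+\dot s_i\sv_i .
\end{equation}

\subsection{Open Bott--Samelson cells}

Let $Z(\beta)$ be the variety of chains of flags
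$B^+=F_0\xrightarrow{s_{i_1}}F_1\to\cdots\xrightarrow{s_{i_r}}F_r$. The
equations $F_k=g_{\leq k}(z)B^+$ identify it with $\CC^r$. The group $U$ acts
on chains, and
\begin{equation}\label{eq:action}
 x\,g_{\leq k}(z)\in g_{\leq k}(x\cdot z)\,U\qquad(x\in U).
\end{equation}
The braid variety $X(\beta)\subseteq Z(\beta)$ is the irreducible subvariety
on which $F_r=\delta(\beta)B^+$. Here $\delta$ denotes the Demazure product.

If two words differ by a braid move, their varieties $Z$ are identified by
keeping the flags outside the move. This identification commutes with $U$ and
preserves $X$. A commutation move interchanges two coordinates. For
$iji\to jij$, the change of coordinates is given by
\begin{equation}\label{eq:braid}
 g_i(z_1)g_j(z_2)g_i(z_3)=g_j(z_3)\,g_i(z_1z_3-z_2)\,g_j(z_1).
\end{equation}

\subsection{Demazure weaves}

A Demazure weave $\fW$ for $\beta$ is a planar diagram, read downward, of a
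sequence of moves from $\beta$ to a reduced word. The moves are $ij\to ji$ for
$c_{ij}=0$, $iji\to jij$ for $c_{ij}=-1$, and $ii\to i$. The last gives a
trivalent vertex $v$, with north-west, north-east and south edges.

The \emph{Lusztig cycle} $\gamma_v$ is a weighting of the edges. It vanishes
above $v$, and just below $v$ it is $1$ on the south edge of $v$ and $0$
elsewhere. It passes through the three kinds of moves by the rules
\begin{gather*}
 (a,b)\mapsto(b,a),\qquad
 (a,b,c)\mapsto(b+c-p,\;p,\;a+b-p)\ \text{ with }p=\min(a,c),\\
 (a,b)\mapsto\min(a,b).
\end{gather*}
The vertex $v$ is frozen if $\gamma_v$ is nonzero on some bottom edge.

The exchange matrix $\bB(\fW)$ has entries $b_{vu}=\varepsilon_{u,v}$, where
$\varepsilon_{u,v}$ is the intersection number of $\gamma_u$ and $\gamma_v$
\cite[Definition~4.26]{CGGLSS}. This number is a sum of one term for each
vertex of $\fW$ and one term for the bottom boundary. Each term is bilinear in
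the weights of $\gamma_u$ and $\gamma_v$ on the edges concerned. At a trivalent
vertex, the term is the determinant whose rows are $(1,1,1)$, the weights of
$\gamma_u$, and the weights of $\gamma_v$, in the order north-west, south,
north-east.

The \emph{right inductive weave} $\rW(\beta)$ is built one letter at a time.
At step $k$, a strand of color $i_k$ is added on the right. If the Demazure
product grows, nothing more is done. Otherwise, braid moves bring a letter
$i_k$ to the end of the previous reduced word, and this letter merges with the
new strand. We label the resulting trivalent vertex by $k$. This defines
$V_\beta$, the matrix $\bB_\beta:=\bB(\rW(\beta))$, and the numbers $d_{u,v}$.
The weave of a prefix of $\beta$ is part of the weave of $\beta$.

\subsection{Cluster variables of Demazure weaves}

\begin{theorem}[{\cite{CGGLSS}}]\label{thm:weaves}\leavevmode
\begin{enumerate}
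\item Each Demazure weave $\fW$ for $\beta$ gives a seed
$((A_v),\bB(\fW))$ whose cluster algebra is $\CC[X(\beta)]$. Weaves for words
representing the same braid give mutation-equivalent seeds.
\item Over a dense open subset of $X(\beta)$, the regions of $\fW$ can be
labeled by cosets in $G/U$ as follows. The top region after the $k$-th strand
carries $g_{\leq k}(z)U$, for $0\leq k\leq r$. If an edge $e$ of color $i$ has
$gU$ on its left and $g'U$ on its right, then
\[
 g^{-1}g'\in U\dot s_i\,\alpha_i^\vee(A(e))\,U,\qquad
 A(e):=\prod_vA_v^{\gamma_v(e)}.
\]
\item Let $\kappa=(j_1,j_2,\ldots)$. The seed of $\rW(\bD\kappa)$ has the
exchange matrix of the word seed of $\kappa$, and
\[
 A_{\ell+k}=\Delta_{\varpi_{j_k},\varpi_{j_k}}
 \bigl(g_{j_1}(z_{\ell+1})\cdots g_{j_k}(z_{\ell+k})\bigr).
\]
\item The mutable quiver of $\fW$ has a reddening sequence. Every quantum seed
with exchange matrix $\bB(\fW)$ satisfies $\cA_t=\cU_t$.
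\end{enumerate}
\end{theorem}

In \cite{CGGLSS}, part (1) is Theorem~1.1, and part (2) is contained in
Theorem~5.12. Part (3) is the comparison with \cite{SW} in Corollary~4.45 and
Section~5. Part (4) is in Section~8 and Corollary~7.16; the equality is a
consequence of local acyclicity \cite{Mul}.

\section{Vectors for right inductive weaves}\label{sec:vectors}

\subsection{The vectors as leading exponents}

Let $v\in V_\beta$ have color $i$, and let $w$ be the common Demazure product
of the first $v-1$ and the first $v$ letters. Define polynomials on $Z(\beta)$
by
\[
 p_v:=\Delta_{w\varpi_i,\varpi_i}(g_{\leq v}),\qquad
 p_v^-:=\Delta_{w\varpi_i,\varpi_i}(g_{\leq v-1}),
\]
and define recursively
\begin{equation}\label{eq:Atilde}
 \widetilde A_v:=\frac{p_v}{p_v^-}\prod_{u<v}\widetilde A_u^{\,d_{u,v}} .
\end{equation}
For a nonzero polynomial in the $z_k$, let $\nu$ denote its largest exponent
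with respect to $\prec$. Extend $\nu$ to rational functions by
$\nu(f/f')=\nu(f)-\nu(f')$.

\begin{proposition}\label{prop:Atilde}
Let $v\in V_\beta$.
\begin{enumerate}
\item The polynomial $p_v^-$ is not identically zero on $X(\beta)$, and
$\widetilde A_v$ restricts to $A_v$.
\item The rational function $\widetilde A_v$ is $U$-invariant.
\item One has $\nu(\widetilde A_v)=\eta_v$. This vector is supported in
$[1,v]$, and its $v$-th entry is $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $e$ and $e'$ be the north-west and south edges of $v$. The north-east
edge is a top edge, so all cycles vanish on it. Hence
\[
 A(e)=\prod_{u<v}A_u^{d_{u,v}},\qquad A(e')=A_v .
\]
Start in the leftmost region and cross the weave just above $v$, stopping after
$e$. This leads to the region labeled $g_{\leq v-1}U$. Crossing just below $v$
and stopping after $e'$ leads to the region labeled $g_{\leq v}U$. The two
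paths cross the same edges apart from the last, and the colors crossed form a
reduced word for $w$. By Theorem~\ref{thm:weaves}(2), at a general point of
$X(\beta)$ there is therefore one element $h\in H$ with
\[
 g_{\leq v-1}\in U\dot wh\,\alpha_i^\vee(A(e))\,U,\qquad
 g_{\leq v}\in U\dot wh\,\alpha_i^\vee(A(e'))\,U .
\]
Thus $p_v^-=\varpi_i(h)A(e)\neq0$ and $p_v=\varpi_i(h)A(e')$. So the $A_v$
satisfy the recursion \eqref{eq:Atilde}.

(2) Let $k\in\{v-1,v\}$. Then $g_{\leq k}(z)$ lies in the closure of
$B^+\dot wB^+$, so $g_{\leq k}(z)\sv_i$ lies in the $B^+$-module generated by
$\dot w\sv_i$. The lowest weight of this module is $w\varpi_i$, so the
coefficient of $\dot w\sv_i$ is a $U$-invariant function on it. By
\eqref{eq:action}, both $p_v$ and $p_v^-$ are $U$-invariant.

(3) By \eqref{eq:sl2},
$p_v=z_vp_v^-+\Delta_{w\varpi_i,s_i\varpi_i}(g_{\leq v-1})$. Neither $p_v^-$
nor the last term involves $z_v,\ldots,z_r$. Hence $\nu(p_v/p_v^-)=E_v$, and
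applying $\nu$ to \eqref{eq:Atilde} gives the recursion \eqref{eq:Bv} for
$\eta_v$. The remaining claims follow from that recursion.
\end{proof}

\begin{example}
In type $A_2$, take $\beta=(1,1,2,2,1,2,1)$. Then $V_\beta=\{2,4,6,7\}$, and
the nonzero $d_{u,v}$ are $d_{2,6}=d_{4,6}=d_{4,7}=1$. Formula
\eqref{eq:Atilde} gives
\[
 \widetilde A_2=z_2,\quad \widetilde A_4=z_4,\quad
 \widetilde A_6=z_2z_4z_6-z_2z_5-1,\quad \widetilde A_7=z_4z_7-1 .
\]
The leading exponents are $E_2$, $E_4$, $E_2+E_4+E_6$ and $E_4+E_7$.
\end{example}

\subsection{The columns of the exchange matrix}

The next lemma refines \cite[Lemma~4.47]{CGGLSS}.

\begin{lemma}\label{lem:columns}
Let $\beta$ be a prefix of a word $\omega$. Then
$V_{\beta,\ex}\subseteq V_{\omega,\ex}$, and $\bB_\beta$ is the
$V_\beta\times V_{\beta,\ex}$ submatrix of $\bB_\omega$. For
$n\in\NN^{V_{\omega,\ex}}$,
\begin{equation}\label{eq:support}
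 \bB_\omega n\text{ is supported on }V_\beta
 \iff n\text{ is supported on }V_{\beta,\ex}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\fW_k$ be the part of $\rW(\omega)$ built in the first $k$ steps. Suppose
that $u\leq k$ and that $\gamma_u$ vanishes at the bottom of $\fW_k$. Then it
vanishes everywhere outside $\fW_k$. So $\varepsilon_{u,v}$ is the sum of the
terms at the vertices of $\fW_k$. It agrees with the intersection number in
$\fW_k$ when $v\leq k$, and it is zero when $v>k$. Taking $k=r$ gives the first
two assertions and the implication from right to left.

For $u\in V_{\omega,\ex}$, let $\tau(u)$ be the least such $k$. Then
$u\in V_{\beta,\ex}$ exactly when $\tau(u)\leq r$. Adding a strand and applying
braid moves cannot turn a nonzero weighting into zero. Hence $k=\tau(u)$ is a
trivalent vertex, and $d_{u,k}>0$. Inside $\fW_k$, the cycle $\gamma_k$ is
supported on the south edge of $k$. Therefore
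\[
 b_{ku}=\det\begin{pmatrix}1&1&1\\d_{u,k}&0&0\\0&1&0\end{pmatrix}
 =d_{u,k}>0 .
\]
Thus the last nonzero entry of column $u$ is positive and lies in row
$\tau(u)$. If $n\neq0$ and $k$ is the maximum of $\tau$ on the support of $n$,
it follows that $(\bB_\omega n)_k>0$. If $\bB_\omega n$ is supported on
$V_\beta$, this forces $k\leq r$.
\end{proof}

\section{Grothendieck rings and Bott--Samelson cells}\label{sec:rings}

By Theorem~\ref{thm:PBW}(1), the assignment $z_k\mapsto[C_k]$ is an
isomorphism
\begin{equation}\label{eq:identify}
 \CC[Z(\beta)]\simeq K(\sC(\beta))\otimes\CC ,
\end{equation}
and it matches the two meanings of $\nu$. From now on we treat it as an
identification. The second part of the next lemma can also be extracted from
\cite{HJKP}.

\begin{lemma}\label{lem:coordinates}\leavevmode
\begin{enumerate}
\item The identification \eqref{eq:identify} is compatible with braid moves.
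\item One has
$m_i^{a,b}=\Delta_{\varpi_i,\varpi_i}(g_{i_a}(z_a)\cdots g_{i_b}(z_b))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since the $T_i$ satisfy the braid relations, a move does not change the
$P_k$ outside it, and a commutation move interchanges two of them. Consider
$iji\to jij$, and write $f_i=f_{i,0}$. Up to the automorphism given by the
prefix, the triple $(f_i,T_if_j,f_j)$ is replaced by $(f_j,T_jf_i,f_i)$. By
\eqref{eq:Ti},
\[
 f_if_j=q^{1/2}\,T_jf_i+q^{-1/2}\,T_if_j .
\]
At $q^{1/2}=1$, this is the change of coordinates \eqref{eq:braid}.

(2) Neither side changes when an end letter of color other than $i$ is
removed. Both sides equal $1$ for an empty interval, and both equal $z_a$ when
$a=b$ and $i_a=i$. By induction on $b-a$, it remains to check that the minors
satisfy \eqref{eq:T}.

Let $g$ be the product over $[a+1,b-1]$, and put
$x_{\epsilon\epsilon'}=
\Delta_{s_i^\epsilon\varpi_i,\,s_i^{\epsilon'}\varpi_i}(g)$ for
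$\epsilon,\epsilon'\in\{0,1\}$. The minors for the intervals $[a+1,b-1]$,
$[a+1,b]$, $[a,b-1]$ and $[a,b]$ are, respectively,
\[
 x_{00},\quad z_bx_{00}+x_{01},\quad z_ax_{00}-x_{10},\quad
 z_a(z_bx_{00}+x_{01})-z_bx_{10}-x_{11}.
\]
So \eqref{eq:T} becomes
$x_{00}x_{11}-x_{01}x_{10}=\prod_{c_{ij}=-1}\Delta_{\varpi_j,\varpi_j}(g)$,
which is \cite[Theorem~1.17]{FZ}.
\end{proof}

Put $\omega:=\beta\bD$. It represents the same braid as $\bD\beta^*$, where
$\beta^*=(i_1^*,\ldots,i_r^*)$. Since $\sC(\beta)\subseteq\sC(\omega)$,
Lemma~\ref{lem:shift} gives
\begin{equation}\label{eq:ambient}
 \sD(\beta)=\sC(\beta)\cap\sD(\omega),\qquad
 \sD(\omega)=\sC_{\DD'}(\beta^*).
\end{equation}

\begin{proposition}\label{prop:invariants}
One has $K(\sD(\beta))\otimes\CC=\CC[Z(\beta)]^U$, and likewise for $\omega$.
A $U$-invariant rational function on $Z(\omega)$ is determined by its
restriction to $X(\omega)$.
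\end{proposition}

\begin{proof}
Use the coordinates $(z',z'')\in\CC^\ell\times\CC^r$ on $Z(\omega)$ given by
the word $\bD\beta^*$. The product of the first $\ell$ matrices defines a
bijection from $\CC^\ell$ onto $U\dot w_0$. Hence $U$ acts transitively on $z'$
and fixes $z''$, and the invariant functions are the functions of $z''$. By
Lemmas~\ref{lem:shift} and~\ref{lem:coordinates}(1),
\[
 K(\sD(\omega))\otimes\CC=\CC[z'']=\CC[Z(\omega)]^U.
\]
The projection $Z(\omega)\to Z(\beta)$ is equivariant, so the assertion for
$\beta$ follows from \eqref{eq:ambient}.

Let $g(z'')$ be the product of the last $r$ matrices. The value $z''$ is
attained on $X(\omega)$ exactly when $g(z'')\in U^-B^+$. This condition is
open. It holds for some $z''$, because the flags $g(z'')B^+$ are dense in a
Schubert variety, which contains the point $B^+$. So $z''$ maps $X(\omega)$
dominantly to $\CC^r$, which proves the last assertion.
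\end{proof}

\section{Categorification of braid varieties}\label{sec:cat}

We keep $\omega=\beta\bD$, and abbreviate $V=V_\beta$, $V_\ex=V_{\beta,\ex}$
and $V_\fr=V_{\beta,\fr}$. By \eqref{eq:ambient}, Theorem~\ref{thm:word} and
Proposition~\ref{prop:Qin} apply to $\sD(\omega)$ with the word seed of
$\beta^*$. Let $\bL$ be the common triangular basis of that seed.

Lusztig parameters are taken with respect to $\omega$. A simple object of
$\sD(\omega)$ lies in $\sD(\beta)$ exactly when its parameter is supported in
$[1,r]$. The definitions \eqref{eq:Bv} make sense for all $v\in V_\omega$, and
for $v\in V$ they agree with those made for $\beta$.

\subsection{The monoidal seed}

\begin{proposition}\label{prop:Bv}
The pair $\Sigma=(\{B_v\}_{v\in V_\omega},\bB_\omega)$ is a monoidal seed in
the mutation class of the word seed of $\sD(\omega)$. Moreover,
$[B_v]=\widetilde A_v$, and $B_v$ has Lusztig parameter $\eta_v$.
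\end{proposition}

\begin{proof}
Restrict classes to $X(\omega)$. By Lemma~\ref{lem:coordinates} and
Theorem~\ref{thm:weaves}(3), the word seed restricts to the seed of
$\rW(\bD\beta^*)$. By Theorem~\ref{thm:weaves}(1), some sequence of mutations
takes this to the seed of $\rW(\omega)$. Applying the same sequence to the word
seed gives a monoidal seed $(\{S_v\}_{v\in V_\omega},\bB_\omega)$ such that
$[S_v]$ restricts to $A_v$.

Both $[S_v]$ and $\widetilde A_v$ are $U$-invariant and have the same
restriction, by Propositions~\ref{prop:Atilde} and~\ref{prop:invariants}. So
they are equal. The parameter of $S_v$ is therefore
$\nu(\widetilde A_v)=\eta_v$.

Suppose that $B_u\simeq S_u$ for all $u<v$. Then
$M=\bigotimes_{u<v}B_u^{\otimes d_{u,v}}$ is simple. By \eqref{eq:nu}, its
parameter is $\eta_v-E_v$, which is supported in $[1,v-1]$. Hence $C_v\otimes M$
is a nonzero quotient of the standard module with parameter $\eta_v$. That
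standard module has the simple head $S_v$, so $B_v\simeq S_v$.
\end{proof}

Call a seed a \emph{$\beta$-seed} if it is obtained from $\Sigma$ by mutations
at vertices of $V_\ex$. Its \emph{restriction} is formed by deleting the
vertices outside $V$ and freezing those in $V_\fr$.

\begin{theorem}\label{thm:seed}
The pair $(\{B_v\}_{v\in V},\bB_\beta)$ is a completely $\Lambda$-admissible
monoidal seed in $\sD(\beta)$. Its quantum seed is $\rs(\beta)$, and the seeds
in its mutation class are the restrictions of the $\beta$-seeds.
\end{theorem}

\begin{proof}
We claim that every $\beta$-seed $(\{M_j\},\bB)$ has two properties:
\begin{enumerate}
\item[(a)] the rows of $\bB$ outside $V$ are those of $\bB_\omega$;
\item[(b)] $M_j\in\sD(\beta)$ for all $j\in V$.
\end{enumerate}
They hold for $\Sigma$, since $\eta_v$ is supported in $[1,v]$. Suppose that
they hold for some $\beta$-seed, and mutate at $k\in V_\ex$. By (a) and
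Lemma~\ref{lem:columns}, $b_{vk}=0$ for $v\notin V$. So the rows outside $V$ do
not change, and the outer terms of \eqref{eq:exchange} lie in $\sD(\beta)$. By
\eqref{eq:nu}, the sum of the parameters of $M_k$ and $M_k'$ is then supported
in $[1,r]$. As parameters are nonnegative, $M_k'\in\sD(\beta)$. This proves the
claim.

In a $\beta$-seed, the columns indexed by $V_\ex$ are thus supported on $V$.
Therefore the restriction is $\Lambda$-admissible, its two matrices are
compatible, and restriction commutes with monoidal and quantum mutation at
$V_\ex$. The restriction of $\Sigma$ has exchange matrix $\bB_\beta$ by
Lemma~\ref{lem:columns}. Its commutation matrix is $\Lambda_\beta$ by
\eqref{eq:nu} and Proposition~\ref{prop:Bv}.
\end{proof}

By (a), the equivalence \eqref{eq:support} holds for the exchange matrix of
every $\beta$-seed.

\subsection{Monoidal categorifications}

\begin{proposition}\label{prop:pointed}
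Let $S$ be a simple object of $\sD(\beta)$.
\begin{enumerate}
\item For every $\beta$-seed, $[S]_t$ lies in the quantum torus of the
restricted seed and is pointed for that seed.
\item For $f\in V_\fr$, the element $X_f\odot[S]_t$ is a simple class of
$\sD(\beta)$. In particular, $X_f$ and $[S]_t$ commute up to a power of $t$,
and $B_f\otimes S$ is simple.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Expand $[S]_t$ in the quantum torus of the $\beta$-seed. Suppose that some
$X_v$ with $v>r$ occurs, and take the largest such $v$. Let $F$ be the quantum
Grothendieck ring of the category generated by $C_1,\ldots,C_{v-1}$. It
contains $[S]_t$ and all $X_u$ with $u<v$. Since the $v$-th entry of $\nu(X_v)$
is $1$, the powers of $X_v$ are linearly independent over $F$, by
\eqref{eq:nu}.

Clear denominators by multiplying the expansion on the right by a monomial
$X^N$ in the $X_u$ with $u\leq v$. The left side lies in $FX_v^{N_v}$. A term
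$X^m$ on the right side contributes to $FX_v^{N_v+m_v}$. By linear independence,
all terms have $m_v=0$, a contradiction.

So every exponent in the expansion is supported on $V$. Since $[S]_t\in\bL$, we
can write
\[
 [S]_t=\sum_nc_nX^{\bg-\bB n},\qquad c_0=1 .
\]
Then $\bg$ is supported on $V$, and so is $\bB n$ whenever $c_n\neq0$. By
\eqref{eq:support}, each such $n$ is supported on $V_\ex$.

(2) The $c_n$ are bar-invariant. By (1) and \eqref{eq:odot}, so is
$X_f\odot[S]_t$. In its expansion (T2) with respect to $\bL$, the coefficients
in $\fm$ must therefore vanish, so it is an element of $\bL$. It also lies in
$\Kt(\sD(\beta))$, which is spanned by the simple classes of $\sD(\beta)$, a
subset of $\bL$. Hence it is one of these classes. Bar invariance gives the
commutation relation, and setting $t^{1/2}=1$ shows that $B_f\otimes S$ is
simple.
\end{proof}

\subsection{Main theorem}

By Proposition~\ref{prop:pointed}(2), the $X_f$ with $f\in V_\fr$ are normal
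elements of the domain $\Kt(\sD(\beta))$. Let $\Kt(\sD(\beta))_\loc$ be the Ore
localization at these elements. Its \emph{normalized localized simple classes}
form the set
\[
 \bL_\beta:=\bigl\{X^m\odot[S]_t\ \big|\
 m\in\ZZ^{V_\fr},\ S\in\sD(\beta)\text{ simple}\bigr\}.
\]
By \eqref{eq:odot}, the operation $X^m\odot$ here only shifts all exponents by
$m$. So $X^m\odot[S]_t$ is the bar-invariant element of
$t^{\frac12\ZZ}X^m[S]_t$, and it does not depend on the seed.

\begin{theorem}\label{thm:main}
For every positive braid word $\beta$, the identification $X_v=[B_v]_t$ gives
\[
 \cA_t(\rs(\beta))=\Kt(\sD(\beta))_\loc=\cU_t(\rs(\beta)),
\]
and $\bL_\beta$ is the common triangular basis of this algebra. The frozen
modules strongly commute with all simple objects of $\sD(\beta)$. Cluster
monomials with nonnegative frozen exponents are classes of real simple objects
of $\sD(\beta)$.
\end{theorem}

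\begin{proof}
The last two assertions follow from Proposition~\ref{prop:pointed}(2) and from
Theorems~\ref{thm:seed} and~\ref{thm:word}(3). Theorem~\ref{thm:seed} and
Proposition~\ref{prop:pointed}(1) give
\[
 \cA_t(\rs(\beta))\subseteq\Kt(\sD(\beta))_\loc\subseteq\cU_t(\rs(\beta)).
\]
The outer algebras are equal by Theorem~\ref{thm:weaves}(4).

The set $\bL_\beta$ spans this algebra, is bar-invariant, and contains the
cluster monomials. Fix a $\beta$-seed, with matrix $\bB$. We check
Definition~\ref{def:triangular} for its restriction.

The elements of $\bL_\beta$ are pointed, by Proposition~\ref{prop:pointed}(1).
By part (2) of that proposition, any two of them are carried to simple classes
by a common frozen shift. Distinct simple classes have distinct degrees, since
they belong to $\bL$. Hence distinct elements of $\bL_\beta$ have distinct
degrees, and $\bL_\beta$ is a basis. By injective-reachability, each
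$\bg\in\ZZ^V$ is the degree of a pointed element of the algebra. Expanding this
element in $\bL_\beta$ and comparing maximal degrees shows that $\bg$ is the
degree of a basis element. This proves (T1).

Let $j\in V$, and let $S\in\sD(\beta)$ be simple of degree $\bg$. The element
$X_j\odot[S]_t$ lies in $\Kt(\sD(\beta))$, so its expansion (T2) with respect
to $\bL$ involves only simple classes of $\sD(\beta)$. Their degrees
$\bg+e_j-\bB n$ are supported on $V$. By \eqref{eq:support}, each such $n$ is
supported on $V_\ex$. This is (T2) for $[S]_t$ in the restricted seed. Shifting
all exponents by $m\in\ZZ^{V_\fr}$ gives (T2) for $X^m\odot[S]_t$.
\end{proof}

Let $\mathbf A(\beta)$ be the integral form of $\hA(\beta)\cap\hA_{\geq1}$.

\begin{corollary}\label{cor:final}
There is an isomorphism $\mathbf A(\beta)_\loc\simeq\cA_t(\rs(\beta))$, under
which the localized normalized global basis is the common triangular basis.
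This algebra is free over $R$. Its specialization at $t^{1/2}=1$, with
coefficients in $\CC$, is
\[
 \CC[Z(\beta)]^U\bigl[\widetilde A_f^{-1}\mid f\in V_\fr\bigr],
\]
and restriction of functions maps this ring isomorphically onto
$\CC[X(\beta)]$.
\end{corollary}

\begin{proof}
By Section~\ref{sec:bosonic}, $\mathbf A(\beta)=\Kt(\sD(\beta))$ as based
algebras. So the first two assertions restate Theorem~\ref{thm:main}. The
specialization is given by Propositions~\ref{prop:invariants}
and~\ref{prop:Bv}. It is a domain, generated by the specialized cluster
variables and the inverses of the frozen ones. The $\widetilde A_v$ are
algebraically independent, because the $\eta_v$ are linearly independent. Hence
the specialization is the cluster algebra of the seed
$((\widetilde A_v),\bB_\beta)$. Restriction sends $\widetilde A_v$ to $A_v$ by
Proposition~\ref{prop:Atilde}(1), so it is an isomorphism by
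Theorem~\ref{thm:weaves}(1).
\end{proof}

\end{document}
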